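\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{counterexamples}[equation]{Counterexamples}
\newtheorem{definition}[equation]{Definition}
\newtheorem{definitions}[equation]{Definitions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Part}[1]{\par\smallskip\noindent$\bullet$\ #1.\ }

\title[A Brenier theorem for point processes]{A Brenier theorem for stationary point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
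\keywords{Optimal transport, stationary point process, Poisson process, specific entropy, factor map}
\subjclass[2020]{49Q22, 60G55, 37A50}

\begin{document}

\begin{abstract}
We study the quadratic transport problem per unit volume between a stationary point process on $\R^d$ and the Poisson process. Both the joint law of the two processes and the matching of their points are to be chosen. The optimal matching is unique in law whenever its cost is finite. If the source has finite specific entropy, it is induced by a translation-equivariant map, which is a limit of Brenier maps in boxes. The same results hold for the minimizing movement step of the specific entropy. Uniqueness can fail when the Poisson process is replaced by another ergodic process of finite specific entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Brenier's theorem \cite{Bre}, the quadratic transport problem in $\R^n$ has a unique solution, induced by a map, when the source has a density. This paper proves the corresponding statement for the transport of a stationary point process onto the Poisson process. Uniqueness (Theorem \ref{thm-unique}) only requires a finite cost. A map exists (Theorem \ref{thm-map}) when the source has finite specific entropy. The proofs relax the constraint on the target into an entropy bound and perturb the cost. They use no Kantorovich potential in infinite volume. As consequences, geodesics ending at the Poisson process are unique and the minimizing movement scheme of the specific entropy is single-valued.

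\subsection*{The stationary transport problem}

Fix $d\ge1$ and put $\La_L=[0,L)^d$, where $L$ is always a positive integer. Let $\PP$ be the set of laws of stationary point processes on $\R^d$ with intensity one, multiple points being allowed. The Poisson law is denoted by $\Poi$.

\begin{definitions}[Plans and matchings]\
\begin{enumerate}
\item A \emph{plan} is a random measure $q$ on $\R^d\times\R^d$ whose law is invariant under the diagonal translations and whose two projections are point processes. An integer-valued plan is a \emph{matching}.
\item For $0\le t\le1$, $q_t$ is the image of $q$ under $(y,x)\mapsto(1-t)y+tx$. We call $q_0$ the \emph{source} and $q_1$ the \emph{target}.
\item The \emph{cost} of $q$ is $C(q)=\E\int_{\La_1\times\R^d}|x-y|^2\,q(dy\,dx)$.
\end{enumerate}
\end{definitions}

For $P,R\in\PP$, the transport problem of M.~Erbar, M.~Huesmann, J.~Jalowy and B.~M\"uller \cite[Proposition 1.2]{EHJM} is
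\begin{equation}\label{eq-W}
W^2(P,R)=\inf\{C(q);\ q\text{ a plan},\ q_0\sim P,\ q_1\sim R\}.
\end{equation}
The joint law of $(q_0,q_1)$ is part of the unknown. The natural functional in this geometry is the specific entropy
\begin{equation}\label{eq-Ent}
\Ent(R)=\sup_L L^{-d}H(R_{\La_L}|\Poi_{\La_L})=\lim_{L\to\infty}L^{-d}H(R_{\La_L}|\Poi_{\La_L}),
\end{equation}
where $H$ is the relative entropy and the subscripts denote restrictions; see \cite{GZ,EHJM}. It vanishes only at $\Poi$.

\begin{theorem}[\cite{EHJM}]\label{thm-EHJM}
$W$ is a geodesic extended distance on $\PP$, and the infimum \eqref{eq-W} is attained when it is finite. The functional $\Ent$ is convex along geodesics, and its gradient flow moves the points by independent Brownian motions.
\end{theorem}

A dynamical formulation of $W$ is given in \cite{HM}. When $d\ge3$, every process with an integrable reduced pair correlation is at finite distance from $\Poi$ \cite{LRY}.

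This theory lacks the two conclusions of Brenier's theorem. Is the optimizer unique? Is it a \emph{factor} of the source, so that each point reads its displacement off the configuration around it? To our knowledge neither question has been answered for \eqref{eq-W}, even when $R=\Poi$.

The known results concern neighbouring problems. M.~Huesmann and K.-T.~Sturm \cite{HS} and Huesmann \cite{Hue} obtain a unique equivariant optimal map when the joint law of the two random measures is \emph{prescribed} and the source is an absolutely continuous random measure. D.~Feyel and A.~S.~\"Ust\"unel \cite{FU}, on Wiener space, and L.~Decreusefond \cite{Dec}, on configuration space, construct optimal maps when the \emph{total} cost is finite. Here the total cost is infinite as soon as $P\ne R$.

For stationary sequences, the analogue of $W$ is the $\bar\varrho$-distance of \cite{GNS}, and L.~R\"uschendorf and T.~Sei \cite{RS} give explicit classes of optimal couplings. The closest work is that of A.~Kolesnikov and D.~Zaev \cite{KZ}. They ask when an equivariant optimal map exists, and point out that a substitute for absolute continuity is needed. They construct such a map onto the Gaussian product measure for a class of stationary sequences, assuming among other things a uniform bound on certain finite-dimensional relative entropies. Their argument rests on the uniform log-concavity of the target, which has no counterpart for the Poisson process.

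Some restrictions are unavoidable, as the following examples show. They are proved in Section \ref{sec-geo}.

\begin{counterexamples}\label{ctex}\
\begin{enumerate}[(a)]
\item For every $d\ge1$, there are ergodic $P,R\in\PP$ with finite specific entropies and $W(P,R)<\infty$ which admit two optimal plans with different joint laws of $(q_0,q_1)$.
\item For $d\ge3$, there is an ergodic $P$ with $W(P,\Poi)<\infty$ such that neither $P$ nor $\Poi$ is a factor of the other.
\item For $d\ge3$, there is an ergodic $P$ with $W(P,\Poi)<\infty$ and $\Ent(P)<\infty$ which is not a factor of $\Poi$.
\end{enumerate}
\end{counterexamples}

\subsection*{The aim of this paper}

We answer both questions when the target is the Poisson process. For $P\in\PP$ and $0<\tau\le\infty$, consider
\begin{equation}\label{M}
\textsl{minimize } C(q)+\tau\Ent(q_1)\ \textsl{ over the matchings $q$ with } q_0\sim P,\tag{$\mathrm{M}_\tau$}
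\end{equation}
with the convention $\infty\cdot0=0$. By Lemma \ref{lem-round} below, $(\mathrm M_\infty)$ is the problem \eqref{eq-W} with $R=\Poi$. For finite $\tau$, it is the minimizing movement step $\min_R\{W^2(P,R)+\tau\Ent(R)\}$. For lattice spins, a scheme of this kind is run in finite boxes in \cite{HL}.

\begin{theorem}[Uniqueness]\label{thm-unique}
Let $P\in\PP$ and $0<\tau\le\infty$. If \eqref{M} has a finite value, then it has a minimizer, and this minimizer is unique in law.

In particular, if $W(P,\Poi)<\infty$, the optimal matching from $P$ to $\Poi$ is unique in law, and all the optimal plans give the same law to $(q_0,q_1)$.
\end{theorem}

Let $\theta_z$ be the translation which brings $z$ to the origin, and let $P^0$ be the Palm distribution of $P$.

\begin{theorem}[Optimal map]\label{thm-map}
Assume in addition that $\Ent(P)<\infty$. There is $u\in L^2(P^0;\R^d)$ such that every minimizer $q$ of \eqref{M}, with source $\eta$, satisfies
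\begin{equation}\label{eq-map}
q=\sum_{y\in\eta}\delta_{(y,\,y+u(\theta_y\eta))}\quad\text{almost surely.}
\end{equation}
The displacement $u$ is an $L^2$-limit of the displacements of Brenier maps in boxes, in the sense of \eqref{eq-L2}.
\end{theorem}

No ergodicity, mixing or Gibbs property is assumed. For finite $\tau$, the hypothesis $\Ent(P)<\infty$ already makes the value of \eqref{M} finite.

\begin{corollary}\label{cor}
Let $W(P,\Poi)<\infty$ and let $q$ be the optimal matching from $P$ to $\Poi$.
\begin{enumerate}[(a)]
\item If $P$ is ergodic, so is $q$. The law of $q$ is invariant under every orthogonal map which preserves $P$.
\item The laws of $q_t$, $0\le t\le1$, form the only geodesic of $\PP$ from $P$ to $\Poi$.
\item For $0<t<1$, we have $\Ent(q_t)\le d\log(1/t)$ and $q$ is a factor of $q_t$.
\end{enumerate}
\end{corollary}

Counterexample \ref{ctex}-(a) shows that $\Poi$ cannot be replaced by a general ergodic target of finite entropy. By (b), the entropy hypothesis of Theorem \ref{thm-map} cannot be dropped, and by (c) the direction of the map cannot be reversed. We do not treat other cost functions, and we do not claim that finite entropy is necessary for \eqref{eq-map}.

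The proofs build on several known ideas.
\begin{enumerate}[-]
\item Entropy is convex along averages of gradient maps with a common source. This is due to R.~McCann \cite{McC} and, in the form of generalized geodesics, to L.~Ambrosio, N.~Gigli and G.~Savar\'e \cite{AGS}.
\item Interpolating in a large box and then tiling is the method by which M.~Erbar, M.~Huesmann and T.~Lebl\'e \cite{EHL} prove that the free energy of the one-dimensional log-gas has a unique minimizer.
\item Separating two minimizers by a small local perturbation is classical for equilibrium states \cite{Isr}.
\item The comparison of a Brenier map with a product of smaller ones appears in \cite{KZ}.
\end{enumerate}
The main new step is Lemma \ref{lem-tilt}. It turns an optimizer of a perturbed cost into a gradient map, with a loss of entropy per coordinate which does not depend on the dimension.

\subsection*{Notation}
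\begin{enumerate}[-]
\item The mass of a measure $\zeta$ is $|\zeta|$, and $\langle\zeta,\varphi\rangle=\int\varphi\,d\zeta$. Convergence in law refers to the vague topology. We write $\Ent(\zeta)$ for the specific entropy of the law of $\zeta$, whatever its intensity.
\item The space of labelled configurations is $\X_L=\bigsqcup_{N\ge0}\La_L^N$. It carries the probability measure $\pi_L=e^{-L^d}\sum_N\frac1{N!}\mathrm{Leb}_{\La_L^N}$.
\item For a random element $Z$ of $\X_L$, $p_Z$ is its density with respect to $\pi_L$ and $h_L(Z)=L^{-d}\E\log p_Z(Z)$, with $h_L(Z)=\infty$ if there is no density.
\item Unlabelled configurations are labelled uniformly at random. Forgetting the labels maps $\pi_L$ to $\Poi_{\La_L}$. This operation does not increase the relative entropy, and preserves it for exchangeable laws.
\item A \emph{finite matching} in $\La_L$ is a pair $(Y,X)$ of random elements of $\X_L$ with a common length $N$ such that $\E N\le L^d$. It is identified with $\sum_i\delta_{(Y_i,X_i)}$.
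\item For a random vector $V=(V_i)_{i\le N}$, $\|V\|_L^2=L^{-d}\E\sum_i|V_i|^2$.
\end{enumerate}

\section{Local limits and existence of minimizers}

This section collects the tools which pass from boxes to the whole space.

\subsection{Compactness}

By stationarity, each plan $q$ has a displacement measure $\rho$ on $\R^d$ such that
\begin{equation}\label{eq-rho}
\E\int g(y,x-y)\,q(dy\,dx)=\iint g(y,v)\,dy\,\rho(dv),\qquad g\ge0.
\end{equation}
All the $q_t$ have intensity $|\rho|$, which we call the intensity of $q$, and $C(q)=\int|v|^2d\rho$. If $|\rho|=1$ and $\La$ is a cube, then
\begin{equation}\label{eq-inside}
\E\,q(\La\times\La)=\int|\La\cap(\La-v)|\,\rho(dv)=(1-o(1))|\La|\quad\text{as }|\La|\to\infty.
\end{equation}

\begin{lemma}\label{lem-compact}
Let $(q^n)$ be matchings with intensities at most one and bounded costs. A subsequence converges in law to a matching $q$. Along it, $(q^n_0,q^n_t,q^n_1)$ converges in law to $(q_0,q_t,q_1)$ for each $t$, and
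$$C(q)\le\liminf C(q^n),\qquad \Ent(q_t)\le\liminf\Ent(q^n_t).$$
\end{lemma}

\begin{proof}
The mean measures are locally uniformly bounded, so a subsequence converges in law \cite[Chapter 4]{Kal}. The limit $q$ is integer-valued and stationary. By Fatou's lemma and \eqref{eq-rho}, $\int g\,d\rho\le\liminf\int g\,d\rho_n$ for every continuous $g\ge0$. This bounds the intensity and the cost of $q$.

Let $\varphi\in C_c(\R^d)$. The pairs with $|x-y|>r$ contribute at most $\|\varphi\|_{L^1}C(q^n)/r^2$ to the mean of $\langle q^n_t,|\varphi|\rangle$, and likewise for $q$. After a continuous cut-off in $x-y$, $\langle q_t^n,\varphi\rangle$ is a vaguely continuous function of $q^n$. The joint convergence follows.

Almost surely $q_t$ has no point on $\partial\La_L$, so the restrictions to $\La_L$ converge in law. Relative entropy is lower semicontinuous, hence so is the supremum \eqref{eq-Ent}.
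\end{proof}

\subsection{Local convergence}

Let $E$ be $\R^d$, $\R^d\times\{0,1\}$ or $\R^d\times\R^d$, with $\R^d$ acting by translations. The second choice encodes pairs of configurations. Let $E_L$ be the part of $E$ where all the spatial variables are in $\La_L$.

For a random finite configuration $\zeta$ in $E_L$, place independent copies of $\zeta$ in the cubes of the grid $L\Z^d$ and translate the result by an independent uniform vector of $\La_L$. This standard construction (see \cite{GZ}) gives a stationary process $\overline\zeta$. If $q=(Y,X)$ is a finite matching and $Z$ is a random element of $\X_L$, then
\begin{equation}\label{eq-stat}
C(\overline q)=\|X-Y\|_L^2,\qquad \Ent(\overline Z)\le h_L(Z).
\end{equation}
For the inequality, note that given the translation, $\La_M$ meets at most $(M/L+2)^d$ independent cubes. Then use the convexity of relative entropy and let $M\to\infty$.

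We say that $\zeta_L$ \emph{converges locally} to $\zeta$ as $L\to\infty$ if $\overline{\zeta_L}$ converges in law to $\zeta$. For a smooth compactly supported $\varphi\ge0$ on $E$ and a finite configuration $\zeta$, define
$$f_\varphi(\zeta)=\int_{\R^d}\big(e^{-\langle\theta_z\zeta,\varphi\rangle}-1\big)\,dz.$$
We also regard $f_\varphi$ as a smooth function of the points $w_1,\dots,w_N$ of $\zeta$.

\begin{lemma}\label{lem-test}\
\begin{enumerate}[(a)]
\item There is $K=K(\varphi)>0$, independent of $N$, such that adding a point changes $f_\varphi$ by at most $K$, $|\nabla_{w_i}f_\varphi|\le K$ for all $i$, and the Hessian $D^2f_\varphi$ in all the variables has operator norm at most $K$.
\item Let $\zeta$ be a stationary point process on $E$ with locally finite mean measure. Let $\zeta_L$ be a configuration in $E_L$ obtained from $\zeta|_{E_L}$ by adding or deleting $o(L^d)$ points on average, and by moving the others over a total distance whose mean is $o(L^d)$. Then $\zeta_L$ converges locally to $\zeta$, and
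$$L^{-d}\,\E f_\varphi(\zeta_L)\to\E e^{-\langle\zeta,\varphi\rangle}-1 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
\Part{Proof of (a)}
Let $\chi_i(z)$ be the indicator of $\{w_i-z\in\operatorname{supp}\varphi\}$, where $w_i-z$ denotes the translate of $w_i$. The integrals $\int\chi_i\,dz$ are bounded by a constant depending only on $\varphi$. This gives the first two bounds.

Put $m=\sup\|D^2\varphi\|$ and $S=\sum_i\varphi(w_i-z)$. Since $\varphi\ge0$, Taylor's formula gives $|\nabla\varphi|^2\le2m\varphi$. The second derivative of $e^{-S}$ in a direction $v=(v_i)$ is
$$e^{-S}\Big[\Big(\sum_i\nabla\varphi(w_i-z)\cdot v_i\Big)^2-\sum_iD^2\varphi(w_i-z)[v_i,v_i]\Big].$$
By the Cauchy--Schwarz inequality, its absolute value is at most
$$m(2S+1)e^{-S}\sum_i\chi_i(z)|v_i|^2\le2m\sum_i\chi_i(z)|v_i|^2.$$
It remains to integrate in $z$.

\Part{Proof of (b)}
The integrand of $f_\varphi$ is bounded by one. For a configuration in $E_L$, it vanishes when $z$ is outside a fixed neighbourhood of $\La_L$. When $z$ is in $\La_L$ and outside a fixed neighbourhood of its boundary, it only sees the points of $E_L$. Therefore
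\begin{align*}
L^{-d}\,\E f_\varphi(\zeta|_{E_L})&=\E e^{-\langle\zeta,\varphi\rangle}-1+O(1/L),\\
L^{-d}\,\E f_\varphi(\zeta_L)&=\E e^{-\langle\overline{\zeta_L},\varphi\rangle}-1+O(1/L).
\end{align*}
By (a), the left-hand sides differ by $o(1)$. Convergence of the Laplace functionals implies convergence in law \cite[Chapter 4]{Kal}.
\end{proof}

\subsection{Back to the transport problem}

\begin{lemma}\label{lem-round}
For every plan $q$ with intensity one and finite cost, there is a matching $q'$ such that $(q'_0,q'_1)$ has the law of $(q_0,q_1)$ and $C(q')\le C(q)$.
\end{lemma}

\begin{proof}
List the points of $q_0$ and $q_1$ in $\La_L$ with multiplicity, and share the mass of $q$ equally among the copies of a multiple point. The restriction of $q$ to $\La_L\times\La_L$ becomes a doubly substochastic matrix. By Birkhoff's theorem, it is an average of partial permutation matrices. Draw one of them at random with the corresponding weights.

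We obtain a finite matching $(Y,X)$ with $\|X-Y\|_L^2\le C(q)$ and, by \eqref{eq-inside}, $\E N=(1-o(1))L^d$. By Lemma \ref{lem-test}-(b) on $\R^d\times\{0,1\}$, its pair of projections converges locally to $(q_0,q_1)$. Conclude with \eqref{eq-stat} and Lemma \ref{lem-compact}.
\end{proof}

From now on, $P$ and $\tau$ are fixed and \eqref{M} has a finite value.

\begin{proposition}\label{prop-limit}\
\begin{enumerate}[(a)]
\item The problem \eqref{M} has a minimizer.
\item Let $(Y,X)$ be finite matchings in $\La_L$, along a sequence $L\to\infty$, such that $Y$ converges locally to $P$. Suppose that
$$\limsup\|X-Y\|_L^2\le c<\infty,\qquad\limsup h_L(X)\le s.$$
Then a subsequence converges locally to a matching $q$ with $q_0\sim P$, $C(q)\le c$ and $\Ent(q_1)\le s$.
\item If moreover $s\le\Ent(q^*_1)$ for a minimizer $q^*$, then $\liminf\|X-Y\|_L^2\ge C(q^*)$.
\end{enumerate}
\end{proposition}

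\begin{proof}
For (a), apply Lemma \ref{lem-compact} to a minimizing sequence. Statement (b) follows from the same lemma and \eqref{eq-stat}. If (c) failed, (b) applied to a subsequence would produce a matching with a smaller value than $q^*$.
\end{proof}

\section{Entropy estimates in a box}

We first recall the change of variables formula for gradient maps; see \cite[Theorem 4.4]{McC} and \cite[Lemma 5.5.3]{AGS}.

\begin{lemma}[\cite{McC,AGS}]\label{lem-jac}
Let $Y$ be a random vector in $\R^n$ with density $p$, let $\psi:\R^n\to\R$ be convex, and let $J=\det D^2\psi$, where $D^2\psi$ is the Alexandrov Hessian. Then $\nabla\psi(Y)$ has a density $r$ if and only if $J(Y)>0$ almost surely. In this case $p(Y)=r(\nabla\psi(Y))\,J(Y)$ almost surely.
\end{lemma}

It will be combined with the inequality
\begin{equation}\label{eq-det}
\det\tfrac12(A+B)\ge\sqrt{\det A\,\det B}
\end{equation}
for positive semidefinite symmetric matrices.

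\begin{lemma}\label{lem-lip}
Let $V$ and $X=S(V)$ be random vectors in $\R^n$, where $S$ is $\ell$-Lipschitz. If $X$ has a density $p$, then $V$ has a density $r$, and $r(V)\le\ell^np(X)$ almost surely.
\end{lemma}

\begin{proof}
By Kirszbraun's theorem, we may assume that $S$ is defined on $\R^n$. For a Borel set $A$, the area formula gives
$$\mathbb P(V\in A)\le\int_{S(A)}p\le\int_Ap(S(v))\,|\det DS(v)|\,dv\le\ell^n\int_Ap(S(v))\,dv.\qedhere$$
\end{proof}

These lemmas will be applied conditionally on the length $N$, with $n=dN$. For vectors of the same random length, the densities with respect to $\pi_L$ are the conditional Lebesgue densities multiplied by a common factor. The conclusions therefore hold for the densities $p_Z$ as well.

The next lemma shows that deleting or inserting a small proportion of points increases the entropy very little.

\begin{lemma}\label{lem-del}
Let $\zeta=\zeta'+\sigma$ be a sum of random finite configurations in $\La_L$, with $\E|\zeta|\le L^d$ and $\E|\sigma|\le\eps L^d$, where $0<\eps<1$. Put $\delta=\eps+\eps\log(1/\eps)$.
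\begin{enumerate}[(a)]
\item We have $h_L(\zeta')\le h_L(\zeta)+\delta$.
\item Let $Q$ range over the unit cubes of the integer grid in $\La_L$. Suppose that, given $\zeta'$ and the numbers $k_Q=\sigma(Q)$, the points of $\sigma$ are independent and uniform in their cubes. Then
$$h_L(\zeta)\le h_L(\zeta')+\delta+L^{-d}\,\E\sum_Q\log k_Q!\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi_a$ be the Poisson law of intensity $a$ on $\La_L$. Let $\mathcal H$ be the entropy of $(\zeta',\sigma)$ relative to $\Pi_1\otimes\Pi_\eps$. Under this reference measure, $\zeta$ has law $\Pi_{1+\eps}$ and, given $\zeta$, the subset $\sigma$ has probability $\eps^{|\sigma|}(1+\eps)^{-|\zeta|}$. We also have
\begin{equation}\label{eq-intens}
H(\zeta|\Pi_{1+\eps})=L^dh_L(\zeta)+\eps L^d-\E|\zeta|\log(1+\eps).
\end{equation}
We use the chain rule, and the fact that the relative entropy of a discrete variable is at most the mean of minus the logarithm of its reference probability.

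\Part{Proof of (a)}
Conditioning on $\zeta$ gives
$$L^dh_L(\zeta')\le\mathcal H\le H(\zeta|\Pi_{1+\eps})+\E|\zeta|\log(1+\eps)+\E|\sigma|\log(1/\eps).$$
Now insert \eqref{eq-intens}.

\Part{Proof of (b)}
Given $\zeta'$ and $(k_Q)$, the law of $\sigma$ agrees with the reference one. The reference probability of $(k_Q)$ is $\prod_Qe^{-\eps}\eps^{k_Q}/k_Q!$. Hence
$$H(\zeta|\Pi_{1+\eps})\le\mathcal H\le L^dh_L(\zeta')+\eps L^d+\E|\sigma|\log(1/\eps)+\E\sum_Q\log k_Q!\,.$$
Insert \eqref{eq-intens} and use $\log(1+\eps)\le\eps$.
\end{proof}

\section{Uniqueness of the optimal matching}

This section is devoted to Theorem \ref{thm-unique}.

\subsection{Why the direct argument fails}

We begin with an informal discussion. Suppose that two optimal matchings send a point $y$ of the same source to $x^0$ and $x^1$. Sending $y$ to $(x^0+x^1)/2$ lowers the cost, but there is no reason for the midpoints to form a Poisson process. By \eqref{eq-det}, their entropy would be under control if both matchings were gradients of convex functions in a large box. However, their restrictions to $\La_L$ are optimal only up to $o(L^d)$. Replacing them by exact optimizers may erase the difference between them.

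To keep this difference, we optimize two costs which are perturbed in opposite directions. The optimizers are then no longer gradients, and this has to be repaired.

\subsection{Optimizers of a perturbed cost}

The repair adds a small multiple of the source, in the spirit of Minty \cite{Min}.

\begin{lemma}\label{lem-tilt}
Let $0<\kappa\le1/4$ and $g\in C^2(\R^n\times\R^n)$ with $\|D^2g\|\le1$. Let $Y$ and $X$ be bounded random vectors with densities. Assume that $(Y,X)$ minimizes $\E[|X-Y|^2-2\kappa^2g(Y,X)]$ among the couplings of their laws. Put
$$V=\frac{X+\kappa Y+\kappa^2\nabla_yg(Y,X)}{1+\kappa}.$$
\begin{enumerate}[(a)]
\item There is a convex $\psi:\R^n\to\R$ such that $V=\nabla\psi(Y)$ almost surely.
\item $V$ has a density $r$. If $p$ is the density of $X$, then $r(V)\le e^{5\kappa n}p(X)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B(y,x)=x\cdot y+\kappa^2g(y,x)+\kappa|y|^2/2$ and $v(y,x)=\nabla_yB(y,x)/(1+\kappa)$, so that $V=v(Y,X)$. The coupling maximizes $\E B(Y,X)$. Its support $\Gamma$ is therefore cyclically monotone for this continuous surplus \cite{GM}: for all $(y_i,x_i)\in\Gamma$, indexed cyclically,
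\begin{equation}\label{eq-cyc}
\sum_i\big[B(y_{i+1},x_i)-B(y_i,x_i)\big]\le0.
\end{equation}

\Part{Proof of (a)}
Since $\kappa^2\le\kappa$, $B$ is convex in $y$. Hence \eqref{eq-cyc} implies $\sum_iv(y_i,x_i)\cdot(y_{i+1}-y_i)\le0$. By Rockafellar's theorem \cite[Theorem 24.8]{Roc}, the set $\{(y,v(y,x));(y,x)\in\Gamma\}$ lies in the subdifferential of a convex function $\psi$. As $v$ is bounded on $\Gamma$, Rockafellar's construction gives a Lipschitz $\psi$ on $\R^n$. It is almost surely differentiable at $Y$.

\Part{Proof of (b)}
Take two points of $\Gamma$ and denote by $\Delta$ the increment of a quantity between them. From \eqref{eq-cyc} and the bound on the mixed derivatives of $g$,
$$\Delta x\cdot\Delta y\ge-\kappa^2|\Delta x||\Delta y|.$$
Put $\varrho^2=|\Delta x|^2+\kappa^2|\Delta y|^2$, so that $2\kappa|\Delta x||\Delta y|\le\varrho^2$. Then
$$|\Delta x+\kappa\Delta y|^2\ge(1-\kappa^2)\varrho^2,\qquad
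\kappa^2|\Delta\nabla_yg|\le\kappa^2\big(|\Delta x|^2+|\Delta y|^2\big)^{1/2}\le\kappa\varrho.$$
It follows that
$$(1+\kappa)|\Delta v|\ge\big(\sqrt{1-\kappa^2}-\kappa\big)\varrho\ge(1-2\kappa)|\Delta x|.$$
Thus $X$ is a Lipschitz function of $V$, with constant $(1+\kappa)/(1-2\kappa)\le e^{5\kappa}$. Apply Lemma \ref{lem-lip}.
\end{proof}

\subsection{Two matchings over a common source}

\begin{lemma}\label{lem-common}
Let $q^0,q^1$ be matchings with source law $P$, finite costs $c_j$ and finite target entropies $s_j$. For large $L$, there are finite matchings $(Y,X^0)$ and $(Y,X^1)$ in $\La_L$ with the following properties.
\begin{enumerate}[(i)]
\item All the points lie in $[\frac12,L-\frac12]^d$, and $Y,X^0,X^1$ have densities.
\item $Y$ converges locally to $P$ and, for every $\varphi$,
$$L^{-d}\,\E f_\varphi(Y,X^j)\to\E e^{-\langle q^j,\varphi\rangle}-1.$$
\item $\limsup\|X^j-Y\|_L^2\le c_j$ and $\limsup h_L(X^j)\le s_j$.
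\end{enumerate}
\end{lemma}

\begin{proof}
Realize $q^0$ and $q^1$ with the same source $\eta$. Each point $y$ of $\eta$, counted with multiplicity, then has two partners $x^0$ and $x^1$. Keep the triples $(y,x^0,x^1)$ whose three points lie in $[1,L-1]^d$, and list them in a uniform random order. By \eqref{eq-inside}, their number satisfies $\E N=(1-o(1))L^d$. Finally, move each retained $y$ by an independent uniform vector of the ball of radius $1/L$. This defines $(Y,X^0,X^1)$, and $Y$ has a density.

Property (ii) follows from Lemma \ref{lem-test}-(b), and the bound on the cost is immediate. The configuration $X^j$ is obtained from $q^j_1|_{\La_L}$ by deleting $o(L^d)$ points on average. Lemma \ref{lem-del}-(a) and \eqref{eq-Ent} give $h_L(X^j)\le s_j+o(1)$. In particular $X^j$ has a density.
\end{proof}

\subsection{Proof of Theorem \ref{thm-unique}}

A minimizer exists by Proposition \ref{prop-limit}. The statement about plans follows from uniqueness and Lemma \ref{lem-round}. It remains to prove uniqueness.

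Suppose that $q^0$ and $q^1$ are minimizers with different laws, with costs $c_j$ and target entropies $s_j$. Some $\varphi$ separates their Laplace functionals. With $K$ from Lemma \ref{lem-test}, put
$$f=f_\varphi/K,\qquad b_j=\big(\E e^{-\langle q^j,\varphi\rangle}-1\big)/K.$$
We may assume that $\beta=b_1-b_0>0$. Note that $|f|\le N$, $|\nabla_{w_i}f|\le1$ and $\|D^2f\|\le1$.

Take $(Y,X^0,X^1)$ from Lemma \ref{lem-common}, and fix $0<\kappa\le1/4$. Put $\epsilon_0=-1$ and $\epsilon_1=1$. Conditionally on $N$, choose a coupling $(Y,\Xt^j)$ of the laws of $Y$ and $X^j$ which minimizes
$$\E\big[|\Xt^j-Y|^2-2\kappa^2\epsilon_jf(Y,\Xt^j)\big].$$
Realize the two couplings with the same $Y$. Below, $o(1)$ refers to $L\to\infty$ with $\kappa$ fixed.

\Part{The two optimizers stay apart}
Put $A_j=\|\Xt^j-Y\|_L^2$ and $B_j=L^{-d}\E f(Y,\Xt^j)$. Comparison with $(Y,X^j)$ gives
\begin{equation}\label{eq-compare}
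A_j-2\kappa^2\epsilon_jB_j\le c_j-2\kappa^2\epsilon_jb_j+o(1).
\end{equation}
Since $|B_j|\le1$ and $|b_j|\le1$, we get $A_j\le c_j+4\kappa^2+o(1)$. As $\Xt^j$ has the law of $X^j$, Proposition \ref{prop-limit}-(c) gives $A_j\ge c_j-o(1)$. Inserting this in \eqref{eq-compare} yields $\epsilon_j(B_j-b_j)\ge-o(1)$. Summing over $j$ and using the gradient bound on $f$,
\begin{equation}\label{eq-apart}
\beta-o(1)\le B_1-B_0\le L^{-d}\,\E\sum_i|\Xt^1_i-\Xt^0_i|\le\|\Xt^1-\Xt^0\|_L .
\end{equation}

\Part{The cost of the midpoint}
Let $V^j$ be given by Lemma \ref{lem-tilt} with $g=\epsilon_jf$, and put $Z=(V^0+V^1)/2$. Each $V^j_i$ is within distance $\kappa^2$ of $[\frac12,L-\frac12]^d$, so $V^0$, $V^1$ and $Z$ take their values in $\X_L$. Moreover,
$$\|V^j-\Xt^j\|_L\le\kappa\sqrt{A_j}+\kappa^2.$$
The parallelogram identity reads
$$\big\|\tfrac12(\Xt^0+\Xt^1)-Y\big\|_L^2=\tfrac12(A_0+A_1)-\tfrac14\|\Xt^1-\Xt^0\|_L^2.$$
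With \eqref{eq-apart}, we obtain
\begin{equation}\label{eq-Zcost}
\limsup_{L\to\infty}\|Z-Y\|_L^2\le\tfrac12(c_0+c_1)-\tfrac14\beta^2+K'\kappa,
\end{equation}
where $K'$ depends only on $c_0$ and $c_1$.

\Part{The entropy of the midpoint}
Given $N$, both $V^0$ and $V^1$ are gradients of convex functions of $Y$, and both have densities. By Lemma \ref{lem-jac} and \eqref{eq-det}, $Z$ has a density and, almost surely,
$$p_Z(Z)^2\le p_{V^0}(V^0)\,p_{V^1}(V^1)\le e^{10\kappa dN}\,p_{\Xt^0}(\Xt^0)\,p_{\Xt^1}(\Xt^1).$$
The second inequality is Lemma \ref{lem-tilt}-(b). Taking logarithms and expectations,
\begin{equation}\label{eq-Zent}
\limsup_{L\to\infty}h_L(Z)\le\tfrac12(s_0+s_1)+5d\kappa.
\end{equation}

\Part{Conclusion}
Let $\kappa\to0$ and $L\to\infty$ along a diagonal sequence. By \eqref{eq-Zcost}, \eqref{eq-Zent} and Proposition \ref{prop-limit}-(b), there is a matching $q$ with $q_0\sim P$ and
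$$C(q)\le\tfrac12(c_0+c_1)-\tfrac14\beta^2,\qquad\Ent(q_1)\le\tfrac12(s_0+s_1).$$
Its value is strictly below the minimum of \eqref{M}. This includes the case $\tau=\infty$, where $s_0=s_1=0$. The contradiction proves the theorem.\qed

\section{Existence of an optimal map}

We now turn to Theorem \ref{thm-map}. Let $\eta\sim P$ with $\Ent(P)<\infty$, and let $Y_L$ be the labelled restriction of $\eta$ to $\La_L$. It has a density, and $h_L(Y_L)\to\Ent(P)$. Let $c$ and $s$ be the cost and the target entropy of the minimizer of \eqref{M}.

\subsection{Brenier maps in boxes}

\begin{definition}\label{def-box}
A \emph{Brenier map in $\La_L$} is a family $T_L=(\nabla\psi_N)_{N\ge0}$, where $\psi_N:(\R^d)^N\to\R$ is convex and invariant under permutations of the $N$ points, such that $T_LY_L\in\X_L$ almost surely. A sequence $(T_L)$ is \emph{minimizing} if
$$\limsup\|T_LY_L-Y_L\|_L^2\le c,\qquad\limsup h_L(T_LY_L)\le s.$$
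\end{definition}

\begin{lemma}
There is a minimizing sequence.
\end{lemma}

\begin{proof}
Take the minimizer $q$, with source $\eta$. For each point of $Y_L$, keep its partner if this partner lies in $\La_L$. Otherwise, replace the partner by an independent uniform point of the unit cube which contains the source point. We obtain a finite matching $(Y_L,X)$. By \eqref{eq-inside}, the mean number of replacements is $o(L^d)$, so $\|X-Y_L\|_L^2\le c+o(1)$.

Let $\zeta'$ be the configuration of the retained partners. Lemma \ref{lem-del}-(a) gives $h_L(\zeta')\le s+o(1)$. The number $k_Q$ of replacements in a unit cube $Q$ is at most $\eta(Q)$. So for every $m\ge1$,
$$\log k_Q!\le k_Q\log m+\mathbf 1_{\{\eta(Q)>m\}}\,\eta(Q)\log\eta(Q).$$
The variable $\eta(Q)\log\eta(Q)$ is integrable. Indeed, $\eta(Q)$ has finite entropy relative to a Poisson variable $\nu$, and $\E\exp(\frac12\nu\log\nu)<\infty$. Letting $L\to\infty$ and then $m\to\infty$, we find $\E\sum_Q\log k_Q!=o(L^d)$. Lemma \ref{lem-del}-(b) now gives $h_L(X)\le s+o(1)$.

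For each $N$, let $\nabla\psi_N$ be the Brenier map between the conditional laws of $Y_L$ and $X$. Its cost is at most that of the coupling above. Since the target is bounded, $\psi_N$ can be taken finite everywhere. Both laws are exchangeable and the Brenier map is unique, so we may average $\psi_N$ over the permutations.
\end{proof}

Fix any minimizing sequence. For a configuration $\gamma$ containing the origin and $a\in\La_L$, let $u_L(\gamma,a)$ be the displacement given by $T_L$ to the point $a$ of $(\theta_{-a}\gamma)|_{\La_L}$. Then $T_L$ moves each $y\in\eta\cap\La_L$ by $u_L(\theta_y\eta,y)$. We recall Campbell's formula
\begin{equation}\label{eq-campbell}
\E\sum_{y\in\eta}G(\theta_y\eta,y)=\iint G(\gamma,y)\,dy\,P^0(d\gamma),\qquad G\ge0.
\end{equation}
Let $\gamma\sim P^0$, and let $a$ and $a'$ be uniform in $\La_L$ and $\La_{L'}$, these three variables being independent. Define
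$$D(L,L')^2=\E|u_L(\gamma,a)-u_{L'}(\gamma,a')|^2.$$
By \eqref{eq-campbell}, $\E|u_L(\gamma,a)|^2=\|T_LY_L-Y_L\|_L^2$, so $D$ is bounded for large $L,L'$.

\subsection{Comparison of two tilings}

\begin{proposition}\label{prop-cauchy}
$D(L,L')\to0$ as $\min(L,L')\to\infty$, the case $L=L'$ included.
\end{proposition}

\begin{proof}
We work along an arbitrary sequence with $\min(L,L')\to\infty$. Put $M=(L+L')^2$ and $Y=Y_M$. For $a\in\La_L$, tile $\R^d$ by the cubes $Lk-a+\La_L$, $k\in\Z^d$, and let $b(y)\in\Z^d$ be the index of the tile containing $y$. Let $T$ act as the translate of $T_L$ in each tile contained in $\La_M$, and fix the remaining points. Define $b'$ and $T'$ in the same way from $L'$ and $a'\in\La_{L'}$. Put
$$Z=\tfrac12(TY+T'Y)\in\X_M.$$

\Part{The cost of the midpoint}
If the tile of $y$ lies in $\La_M$, then $T$ moves $y$ by $u_L(\theta_y\eta,\,y+a\bmod L)$. By \eqref{eq-campbell}, the average of $\|TY-T'Y\|_M^2$ over $(a,a')$ is at least $(1-2(L+L')/M)^dD(L,L')^2$. Fix $(a,a')$ for which this lower bound holds. By stationarity, $\|TY-Y\|_M\le\|T_LY_L-Y_L\|_L$, and likewise for $T'$. The parallelogram identity gives
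\begin{equation}\label{eq-Zcost2}
\|Z-Y\|_M^2\le c-\tfrac14D(L,L')^2+o(1).
\end{equation}

\Part{The entropy of the midpoint with its tiles of origin}
Let $\omega=(\omega_i)_{i\le N}$, where $\omega_i=(b(Y_i),b'(Y_i))\in\Z^{2d}$. For each value of $\omega$, the maps $T$ and $T'$ agree with the gradients of two convex functions on $(\R^d)^N$. Each of these is a sum of translated potentials $\psi_k$ in separate groups of variables, of linear terms, and of terms $|y_i|^2/2$ for the fixed points.

Let $J$ and $J'$ be the Hessian determinants of these two functions at $Y$. Then $J$ is a product over the tiles contained in $\La_M$, and there are $(1-o(1))(M/L)^d$ of them. By Lemma \ref{lem-jac} in each tile and stationarity, $\log J$ is integrable and
$$M^{-d}\,\E\log J=(1-o(1))\big(h_L(Y_L)-h_L(T_LY_L)\big)\ge\Ent(P)-s-o(1).$$
The same holds for $J'$.

Now apply Lemma \ref{lem-jac} and \eqref{eq-det} conditionally on $\omega$. The pair $(Z,\omega)$ has a density $g$ with respect to the product of $\pi_M$ and counting measure, and $g(Z,\omega)\le p_Y(Y)/\sqrt{JJ'}$ almost surely. Since $h_M(Y)\le\Ent(P)$,
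\begin{equation}\label{eq-g}
M^{-d}\,\E\log g(Z,\omega)\le s+o(1).
\end{equation}

\Part{Forgetting the tiles of origin}
We have $g(Z,\omega)=p_Z(Z)\,\mathbb P(\omega|Z)$. By Gibbs' inequality, for every probability kernel $r(\omega|z)$,
\begin{equation}\label{eq-gibbs}
M^dh_M(Z)\le\E\log g(Z,\omega)-\E\log r(\omega|Z).
\end{equation}
For $\lambda>0$, put $S_\lambda=\sum_{k\in\Z^{2d}}e^{-\lambda|k|_1}$ and choose
$$r(\omega|z)=\prod_iS_\lambda^{-1}\exp\big(-\lambda|\omega_i-(b(z_i),b'(z_i))|_1\big).$$
Let $F$ be the set of points within distance $\sqrt L$ of the boundaries of the $L$-tiles. If $y\notin F$ and $b(z)\ne b(y)$, then $|z-y|\ge\sqrt L$. In all cases $|b(y)-b(z)|_1\le d(1+|z-y|/L)$. Therefore
$$|b(y)-b(z)|_1\le d\,\mathbf 1_F(y)+2d\,|z-y|/\sqrt L.$$
The set $F$ fills a proportion $O(L^{-1/2})$ of $\La_M$, the process $\eta$ has intensity one, and $\|Z-Y\|_M$ is bounded. Hence
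$$M^{-d}\,\E\sum_i|b(Y_i)-b(Z_i)|_1=O(L^{-1/2}),$$
and similarly for $b'$. So for fixed $\lambda$,
$$-M^{-d}\,\E\log r(\omega|Z)=\log S_\lambda+o(1).$$
Since $S_\lambda\to1$ as $\lambda\to\infty$, \eqref{eq-g} and \eqref{eq-gibbs} give $\limsup h_M(Z)\le s$.

Proposition \ref{prop-limit}-(c) now applies to $(Y,Z)$ and gives $\liminf\|Z-Y\|_M^2\ge c$. By \eqref{eq-Zcost2}, $D(L,L')\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-map}}

Let $\bar u_L(\gamma)$ be the average of $u_L(\gamma,a)$ over $a\in\La_L$. As $a$ and $a'$ are independent,
$$D(L,L')^2=\E|\bar u_L-\bar u_{L'}|^2+\E|u_L-\bar u_L|^2+\E|u_{L'}-\bar u_{L'}|^2.$$
By Proposition \ref{prop-cauchy}, $(\bar u_L)$ converges in $L^2(P^0;\R^d)$ to some $u$, and $\E|u_L-u|^2\to0$. By \eqref{eq-campbell}, this reads
\begin{equation}\label{eq-L2}
L^{-d}\,\E\sum_i\big|(T_LY_L)_i-(Y_L)_i-u(\theta_{(Y_L)_i}\eta)\big|^2\to0.
\end{equation}

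Let $q^u$ be the right-hand side of \eqref{eq-map}. It is a matching with source $\eta$. By \eqref{eq-inside} and \eqref{eq-L2}, $(Y_L,T_LY_L)$ is obtained from the restriction of $q^u$ to $\La_L\times\La_L$ by modifications of the kind allowed in Lemma \ref{lem-test}-(b). So it converges locally to $q^u$, and Proposition \ref{prop-limit}-(b) shows that $q^u$ is a minimizer.

By Theorem \ref{thm-unique}, every minimizer has the law of $q^u$, and therefore satisfies \eqref{eq-map}. In particular $u$ does not depend on the minimizing sequence, so \eqref{eq-L2} holds for all of them.\qed

\section{Geodesics and counterexamples}\label{sec-geo}

\subsection{Proof of Corollary \ref{cor}}

Write $w=W(P,\Poi)$.

\Part{Proof of (a)}
Let $A$ be a translation-invariant event for $q$ with $0<\mathbb P(A)<1$. Since $P$ and $\Poi$ are ergodic, conditioning on $A$ or on $A^c$ gives two matchings from $P$ to $\Poi$. Their costs average to $w^2$, so both are optimal. Their laws are different, which contradicts Theorem \ref{thm-unique}. The second statement holds because orthogonal maps preserve the cost and $\Poi$.

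\Part{Proof of (b)}
Moving the points along the segments of $q$ shows that $W(q_t,q_{t'})\le|t-t'|\,w$. By the triangle inequality, the laws of $q_t$ form a geodesic.

Let $(P_t)$ be any geodesic and fix $0<t<1$. By Lemma \ref{lem-round}, there are optimal matchings from $P$ to $P_t$ and from $P_t$ to $\Poi$. Glue them so that they are conditionally independent given the middle configuration. At a multiple point, join the incoming and outgoing pairs by an independent uniform bijection.

We obtain a stationary process of triples $(y,z,x)$. For the typical triple, the $L^2$-norms of $z-y$ and $x-z$ are $tw$ and $(1-t)w$, while that of $x-y$ is at least $w$. Equality in Minkowski's inequality forces $z=(1-t)y+tx$, and the pairs $(y,x)$ form an optimal matching. Hence $P_t$ is the law of $q_t$.

\Part{Proof of (c)}
Apply Lemma \ref{lem-common} with $q^0=q^1=q$. Conditionally on $N$, replace $(Y,X^0)$ by a coupling $(Y,X)$ of the same laws which is optimal for the quadratic cost. By Proposition \ref{prop-limit}-(b) and Theorem \ref{thm-unique}, a subsequence converges locally to $q$.

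The support of this coupling is monotone. So $X$ is a $(1/t)$-Lipschitz function of $Z=(1-t)Y+tX$, and Lemma \ref{lem-lip} gives
$$h_L(Z)\le h_L(X)+d\log(1/t)=d\log(1/t)+o(1).$$
By \eqref{eq-stat} and Lemma \ref{lem-compact}, $\Ent(q_t)\le d\log(1/t)$.

For $(y,x)\in q$, put $z=(1-t)y+tx$. By (b), the pairs $(z,x)$ form an optimal matching from $q_t$ to $\Poi$. Theorem \ref{thm-map} gives $x=z+u(\theta_zq_t)$ for some $u$, and then $y=z-\frac t{1-t}\,u(\theta_zq_t)$.\qed

\subsection{The Counterexamples \ref{ctex}}

\Part{Proof of (a)}
Let $U$ be uniform in $[0,4)^d$ and let $(G_k)$ be independent and uniform in the unit ball, independent of $U$. For a small $\eps>0$ and $\sigma\in\{0,\frac12\}$, define
$$\eta^\sigma=\big\{k+U+\eps\sin(\pi k_1/2)\,e_1+\eps^2G_k;\ k\in\Z^d+\sigma e_1\big\}.$$
These processes are stationary and ergodic, with intensity one. Their laws are invariant under the reflection $y_1\mapsto-y_1$. Given $U$, the points are independent, with bounded densities on disjoint balls, so the specific entropies are finite.

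By the law of large numbers, the average of $e^{i\pi y_1/2}$ over the points in a large centred cube tends to $m_\sigma e^{i\pi U_1/2}$, where $m_\sigma=-\pi\eps/4+O(\eps^2)\ne0$. Hence $U_1\bmod4$ is a measurable function $\Theta^\sigma$ of $\eta^\sigma$. It is shifted by translations and changes sign under the reflection.

Couple the two processes by using $U-e_1/2$ for the second one, and match $k$ with $k+e_1/2$ using the same noise. This shows that their distance is at most $2\eps$.

Suppose that all the optimal plans give the same law to $(\eta^0,\eta^{1/2})$. As in the proof of Corollary \ref{cor}-(a), this law is ergodic and invariant under the reflection. Then $\Theta^0-\Theta^{1/2}$ is a constant of $\R/4\Z$ which equals its opposite, so it is $0$ or $2$. The first coordinates of the points of $\eta^0$ are within $2\eps$ of $\Theta^0+\Z$, and those of $\eta^{1/2}$ are within $2\eps$ of $\Theta^0+\frac12+\Z$. Every displacement is thus at least $\frac12-4\eps$. For $\eps<1/12$, this contradicts the upper bound $2\eps$.

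\Part{Proof of (b) and (c)}
For $d\ge3$, Lebesgue measure can be transported equivariantly onto the Poisson process with finite quadratic cost \cite{HS}. The distance of \cite{EHJM} is defined for stationary random measures too. Its triangle inequality shows that the uniformly shifted lattice and $\eta^0$ are both at finite distance from $\Poi$.

Both processes have a nonconstant eigenfunction for the translations. Since $\Poi$ is mixing, neither is a factor of it. A factor of the shifted lattice is a $\Z^d$-periodic configuration, so it is not a Poisson process. The shifted lattice gives (b), and $\eta^0$ gives (c).\qed

\end{document}
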